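\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hd}{\mathbf{H}_{\delta}}
\newcommand{\Hcr}{\mathbf{H}^1_{\mathrm{cris}}}
\newcommand{\Hdr}{\mathbf{H}^1_{\mathrm{dR}}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\length}{length}

\title{The Delta Isocrystal of an Abelian Variety over a Number Field}
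\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field. At each odd unramified place of good reduction, the delta characters of $A$ define a sub-isocrystal $\mathbf{H}_\delta$ of its first crystalline cohomology. After a finite extension of the base field, we determine $\mathbf{H}_\delta$ at a set of places of density one. It is the sum of those isotypic components of de Rham cohomology, under the endomorphisms of $A$, that contain a nonzero holomorphic differential. In particular it is the whole crystalline cohomology when $A$ has no factor of type IV. For such $A$ the same holds at every one of these places where the Frobenius polynomial is squarefree, and $\mathbf{H}_\delta$ has rank at least $3g/2$ at all those of degree one.

For $A$ without factors of type IV, we also show that at a set of places of density one every local $p$-divisible subgroup of $A$ has dimension at least half its height, so that the unramified $p$-power torsion is finite. The proofs use a transcendence argument on a formal group scheme that generalizes the first arithmetic jet space.
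\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $A$ be an abelian scheme of relative dimension $g$ over $W(\mathbb{F}_q)$, with the identity of $W(\mathbb{F}_q)$ as the lift of the $q$-power Frobenius. Buium \cite{B95} attached to $A$ its arithmetic jet spaces $J^nA$ and the modules $\mathbf{X}_n(A)=\Hom(J^nA,\hG)$ of delta characters. From these and the kernels $i:N^nA\to J^nA$ of the projections to $A$, Borger and Saha \cite{BS} built a filtered module with Frobenius
$$
\Hd(A)=\varinjlim_n\ \Hom(N^nA,\hG)/i^*\phi^*\mathbf{X}_{n-1}(A)
$$
and a map $\Phi:\Hd(A)\to\Hdr(A)\simeq \Hcr(A)$.

Pandit and Saha \cite{PS} proved that $\Hd(A)$ is free of rank between $g$ and $2g$. For an elliptic curve over $\Z_p$ they found a dichotomy: either Frobenius lifts to $A$, or $\Hd(A)[1/p]$ is isomorphic to the crystalline cohomology. Gurney, Pandit and Saha \cite{GPS} extended this to larger base rings and showed that $\Phi$ is always injective. Pandit \cite[Theorem 1.2 and Corollary 1.4]{Pa} then proved, in every dimension, that $\Phi$ is an isomorphism of filtered isocrystals
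\begin{equation}\label{span}
\Hd(A)[1/p]\ \simeq\ \sum_{n\geq0}F^n\,H^0(A,\Omega^1_A)[1/p]\ \subset\ \Hcr(A)[1/p],
\end{equation}
where $F$ is the $q$-power Frobenius. By Mishra and Saha \cite{MS}, the dimension of this space is the sum of the orders of the primitive delta characters.

This leaves the question, raised in \cite{Pa}, of when the inclusion in \eqref{span} is an equality. It is so when $\mathbf{X}_1(A)=0$, for instance when $A$ is ordinary with sufficiently general Serre--Tate parameters \cite{Pa}. For elliptic curves, a failure of equality is always caused by an endomorphism. In higher dimension there is no local reason for this. An ordinary abelian variety can be lifted so that only a part of its \'etale $p$-divisible group splits off. The projector onto that part has $p$-adic coefficients, and the theorem of Serre and Tate does not turn it into an endomorphism. We show that over a number field, at almost all places, endomorphisms do account for the whole deficiency.

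Let $A$ now be an abelian variety of dimension $g$ over a number field $K\subset\Qb$. Put $H=\Hdr(A_{\Qb})$ and $\Omega=H^0(A_{\Qb},\Omega^1)$. Decompose them into isotypic components under $\End(A_{\Qb})\otimes\Qb$, and set
\begin{equation}\label{isotypic}
H=\bigoplus_\sigma H_\sigma,\qquad \Omega=\bigoplus_\sigma\Omega_\sigma,\qquad
\nu_\sigma=\frac{\dim\Omega_\sigma}{\dim H_\sigma}.
\end{equation}
One says that $A$ has \emph{no factor of type IV} if the center of $\End(A_{\Qb})\otimes\Q$ is a product of totally real fields, for example if $\End(A_{\Qb})=\Z$. Hodge symmetry then gives $\nu_\sigma=1/2$ for all $\sigma$.

Call a place $v$ of $K$ \emph{admissible} if it is unramified over an odd prime $p$ and $A$ has good reduction at $v$. We write $A_v$ for the abelian scheme over the integers of $K_v$, and we embed $\Qb$ over $K$ in an algebraic closure $C$ of $K_v$. We say that $A$ has \emph{connected monodromy} if, for some $\ell$, the Zariski closure of the Galois image on $V_\ell(A)$ is connected. This always holds after a finite extension of $K$.

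\begin{theorem}\label{main}
Let $A$ be an abelian variety over $K$ with connected monodromy. For all $v$ in a set of admissible places of density one, $\Phi$ induces an isomorphism
$$
\Hd(A_v)\otimes C\ \simeq\ \bigoplus_{\Omega_\sigma\neq0}H_\sigma\otimes C .
$$
If $A$ has no factor of type IV, then at these places
$$
\Hd(A_v)[1/p]\simeq\Hcr(A_v)[1/p]
$$
as filtered isocrystals.
\end{theorem}

Thus the rank of $\Hd(A_v)$ is almost always the same number, and this number can be read off from the complex torus $A(\mathbb{C})$. For example, the Jacobian of $y^5=x(x-1)(x-t)$ has dimension $4$, and $\Q(\zeta_5)$ acts on its differentials with multiplicities $0,1,1,2$. Whenever it has no further endomorphisms, the rank is $6$.

The next result applies at every admissible place. We call a root of the Frobenius polynomial a \emph{unit root} if it is a unit in $C$.

\begin{theorem}\label{every}
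Suppose that $A$ has no factor of type IV, and let $v$ be an admissible place.
\begin{enumerate}
\item A root of multiplicity $m$ of the Frobenius polynomial at $v$ occurs in $\Hd(A_v)$ with multiplicity at least $m/2$. In particular $\Phi[1/p]$ is an isomorphism if the polynomial is squarefree.
\item If $K_v=\Q_p$ and the reduction has $p$-rank $f$, then
$$\rk\Hd(A_v)\geq 2g-f/2\geq 3g/2,$$
and $\Phi[1/p]$ is an isomorphism if the unit roots are simple.
\end{enumerate}
\end{theorem}

We turn to local Galois representations. Let $I_v$ be the inertia group at $v$. For a subspace $V'\subset V_p(A)$ stable under $\mathrm{Gal}(C/K_v)$, let $d(V')$ be the multiplicity of $\mathbb{C}_p(1)$ in $V'\otimes\mathbb{C}_p$. Then $d(V')$ and $\dim V'$ are the dimension and the height of the corresponding $p$-divisible group.

\begin{theorem}\label{galois}
Suppose that $A$ has no factor of type IV. Let $v\mid p$ be any place of good reduction, of $p$-rank $f$.
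\begin{enumerate}
\item We have $\dim V_p(A)^{I_v}\leq f/2$, and $V_p(A)^{I_v}=0$ if the unit roots are simple.
\item If $V_p(A)$ is a direct sum of local subrepresentations, each with a single Newton slope, then the reduction at $v$ is supersingular.
\item If $A$ has connected monodromy, then for $v$ in a set of density one every local subrepresentation $V'\subset V_p(A)$ satisfies
$$d(V')\geq\tfrac12\dim V'.$$
In particular $A(K_v^{\mathrm{ur}})[p^\infty]$ is finite at these places.
\end{enumerate}
\end{theorem}

For elliptic curves without complex multiplication, the vanishing of $V_p(A)^{I_v}$ is due to Serre and Tate \cite[Chapter IV, Appendix]{Se68}. Local indecomposability for abelian varieties with real multiplication was proved by Zhao \cite{Zh}, following work of Hida. In arbitrary dimension, $V_p(A)^{I_v}=0$ is the hypothesis of the $p$-adic uniformization theorem of Iovita, Morrow and Zaharescu \cite{IMZ}.

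All three theorems come from one inequality. Let $v$ be a place of good reduction with geometric special fiber $A_0$. Let $\cE_0$ be the $\Qb$-algebra of operators on $H_C=H\otimes C$ spanned by the endomorphisms of $A_0$. For a set $S$ of indices in \eqref{isotypic}, let $H_S$ and $\Omega_S$ be the corresponding sums.

\begin{theorem}\label{rank}
If $\nu_\sigma\geq\nu$ for all $\sigma\in S$, then every $\gamma\in\cE_0$ satisfies
$$
\dim_C\gamma(\Omega_{S,C})\ \geq\ \nu\,\dim_C\gamma(H_{S,C}).
$$
\end{theorem}

The algebraic coefficients in $\cE_0$ matter, since they allow $\gamma$ to be the projector onto a single eigenspace of Frobenius.

Theorem \ref{rank} is a transcendence statement. Its complex model is Waldschmidt's algebraic subgroup theorem \cite{Wa}, in which periods improve a dimension estimate. We also borrow his use of an auxiliary function that is made small without being given prescribed zeros. The usual $p$-adic analytic subgroup theorem \cite{FP} concerns logarithms of non-torsion points and involves no periods. Here the role of the periods is taken by an abelian subvariety $Z$ of the special fiber.

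Dilating along $Z$ gives a formal group scheme, which is $J^1A$ when $Z$ is the graph of Frobenius. Differentials that vanish in the cohomology of $Z$ integrate to additive characters of it. As in Buium's proof of the Manin--Mumford conjecture \cite{B96}, multiplication by a power of $p$ produces a complete subvariety of its special fiber. We count sections on the infinitesimal neighborhoods of this subvariety, as is done in algebraicity criteria for formal subschemes \cite{Bo}, and conclude with Philippon's zero estimate \cite{Ph}.

We do not obtain the exact rank at every place. The first case left open is an abelian surface over $\Q$ with endomorphism ring $\Z$, at a prime where it becomes isogenous to the square of an ordinary elliptic curve. There Theorem \ref{every} shows only that the rank is $3$ or $4$.

\section{Plan of the paper}

Section \ref{pre} lists the results that we quote. In Section \ref{dil} we construct characters on the dilatation along $Z$ and bound the sections of a line bundle on their common kernel. Section \ref{trans} contains the transcendence argument, and Section \ref{endo} deduces Theorem \ref{rank} from it. Theorems \ref{main}, \ref{every} and \ref{galois} are proved in Section \ref{last}.

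\section{Notation}

\begin{align*}
K,\ v &= \text{a number field and a place of good reduction, above } p\\
R,\ \pi &= \text{the ring of integers of } K_v \text{ and a uniformizer}\\
k,\ q &= \text{the residue field of } R \text{ and its cardinality}\\
C &= \text{an algebraic closure of } K_v, \text{ containing } \Qb\\
M_C &= \text{the extension of scalars of a vector space } M \text{ to } C\\
A_0 &= \text{the reduction of } A, \text{ over } k \text{ or over } \bar k\\
F &= \text{the operator on } H_C \text{ given by the Frobenius endomorphism of } A_0/k\\
\cE &= \text{the } \Qb\text{-algebra of operators on } H \text{ spanned by } \End(A_{\Qb})\\
\cE_0 &= \text{the } \Qb\text{-algebra of operators on } H_C \text{ spanned by } \End(A_{0,\bar k}).
\end{align*}
Except where $\Hd$ appears, $v$ may be ramified and $p$ may be $2$.

\section{Preliminaries}\label{pre}

\subsection{Crystalline and Rigid Cohomology}
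For an abelian variety $Z$ over $\bar k$, let $H(Z)$ be the first crystalline cohomology of a model over a finite field, with scalars extended to $C$. This is an exact contravariant functor on abelian varieties up to isogeny. It has dimension $2\dim Z$, and an endomorphism acts on it with its usual characteristic polynomial, which has rational coefficients \cite{KM}. There is a functorial isomorphism $H(A_0)\simeq H_C$ \cite{BO}.

Let $Z$ be a smooth closed subvariety of $A_0$ over $k$. Its tube $]Z[$ is the open subspace of $A^{\mathrm{an}}_{K_v}$ formed by the points that reduce into $Z$. By \cite[\S1]{Be} there are functorial isomorphisms
\begin{equation}\label{tube}
H^*_{\mathrm{cris}}(Z/W(k))\otimes K_v\simeq H^*_{\mathrm{rig}}(Z/K_v)=H^*_{\mathrm{dR}}(]Z[).
\end{equation}
Under them, pullback from $A_0$ to $Z$ is restriction from $A^{\mathrm{an}}_{K_v}$ to $]Z[$.

The operator $F$ is semisimple, and its eigenvalues are algebraic. For an eigenvalue $\alpha$, the projector $e_\alpha$ onto its eigenspace therefore lies in $\Qb[F]\subset\cE_0$.

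\subsection{Local Subrepresentations}\label{cris}
By \cite{Fo}, the representation $V_p(A)$ is crystalline at $v$, and $D_{\mathrm{cris}}(V_p(A)^\vee)$ is the crystalline cohomology with its Hodge filtration. The functor $D_{\mathrm{cris}}$ is exact and strict for the filtrations on crystalline representations, and its values are weakly admissible. A local subrepresentation $V'\subset V_p(A)$ therefore gives an $F$-stable subspace $N\subset H_C$ with $H_C/N=D_{\mathrm{cris}}(V'^\vee)\otimes C$, and
\begin{equation}\label{dict}
\dim V'=2g-\dim N,\qquad d(V')=g-\dim(N\cap\Omega_C).
\end{equation}
The Newton slopes of $V'$ are the valuations of the eigenvalues of $F$ on $H_C/N$, normalized so that $q$ has valuation $1$. They are nonnegative, and their sum is $d(V')$.

\subsection{The Zero Estimate}
We use the one-point case of \cite[Th\'eor\`eme 2.1]{Ph}.

\begin{theorem}[Philippon]\label{zero}
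Let $A\subset\mathbb{P}^N$ be an abelian variety of dimension $g$ over $\Qb$, and let $W\subset\Lie A$ be a subspace. There is a constant $c$ with the following property. Suppose that a form of degree $D\geq 1$ is not identically zero on $A$, and that all its derivatives along $W$ of order at most $gt$ vanish at the origin. Then there is an abelian subvariety $B\neq A$ such that
$$
\binom{t+s}{s}\leq c\,D^{\,g-\dim B},\qquad\text{where } s=\dim W/(W\cap\Lie B).
$$
\end{theorem}

\subsection{Monodromy Groups}\label{mono}
Suppose that the Zariski closure $G_\ell$ of the Galois image on $V_\ell(A)$ is connected. All endomorphisms of $A$ are then defined over $K$. We need three further facts.
\begin{enumerate}
\item The group $G_\ell$ is reductive, with commutant $\End(A)\otimes\Q_\ell$ \cite{Fa}.
\item Each irreducible constituent of $V_\ell(A)\otimes\Qb_\ell$ is minuscule: its weights have multiplicity one and form one orbit of the Weyl group \cite[Corollary 5.11]{Pi}.
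\item The places whose Frobenius elements lie in a given proper, Zariski closed, conjugation invariant subset of $G_\ell$ have density zero \cite{Se81}.
\end{enumerate}

\section{Characters of Dilatations}\label{dil}

In this section $A$ is an abelian scheme of relative dimension $g$ over $R$, with an ample line bundle $\cL$, and $Z\subset A_0$ is an abelian subvariety of dimension $b$ defined over $k$.

\subsection{The Dilatation along $Z$}
Let $J$ be the $\pi$-adic completion of the dilatation of $A$ along $Z$. Where $Z$ is cut out by $\pi,t_1,\dots,t_{g-b}$, it is obtained by adjoining the functions $t_i/\pi$. By \cite[\S3.2]{BLR}, $J$ is a smooth commutative formal group scheme and $J\to A$ is a homomorphism. Its generic fiber is the quasi-compact open subgroup of $]Z[$ defined by $|t_i|\leq|\pi|$.

The special fiber $J_0$ maps onto $Z$. The kernel is an affine space as a variety, so it is unipotent and killed by some $p^m$. Hence multiplication by $p^m$ on $J_0$ factors through $Z$, and
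$$Z'=p^mJ_0$$
is an abelian variety mapping isogenously onto $Z$. We keep the name $\cL$ for the pullbacks of $\cL$. It is ample on $Z'$.

\begin{lemma}\label{char}
Let $\omega$ be an invariant differential on $A_{K_v}$ whose image in $H(Z)$ is zero. After multiplying $\omega$ by a power of $\pi$, there is a homomorphism $\Theta:J\to\hG$ with $d\Theta=\omega$.
\end{lemma}

\begin{proof}
By \eqref{tube}, the class of $\omega$ in $H^1_{\mathrm{dR}}(]Z[)$ is zero. Global closed $1$-forms modulo differentials of global functions inject into $H^1_{\mathrm{dR}}$. So $\omega=d\Theta$ for some $\Theta\in\Ou(]Z[)$, and we may take $\Theta(0)=0$.

The function $\Theta(x+y)-\Theta(x)-\Theta(y)$ on $]Z\times Z[$ has zero differential and vanishes at the origin. It is zero because $H^0_{\mathrm{rig}}(Z\times Z/K_v)=K_v$. Finally, $J$ is quasi-compact, so the product of $\Theta$ with some power of $\pi$ is a function on $J$.
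\end{proof}

\subsection{Sections on the Kernel}
Let $\omega_1,\dots,\omega_n$ be linearly independent differentials as in Lemma \ref{char}, with characters $\Theta_1,\dots,\Theta_n$, and put $d=g-n$. Let $Y\subset J$ be the closed formal subscheme defined by the $\pi$-saturation of the ideal $(\Theta_1,\dots,\Theta_n)$. It is flat over $R$. Its generic fiber is smooth of pure dimension $d$, because the $d\Theta_j$ are independent at every point. Its special fiber $Y_0$ therefore has dimension $d$.

\begin{proposition}\label{count}
We have $Z'\subset Y_0$, and so $d\geq b$. Let $\cI\subset\Ou_Y$ be the ideal of $Z'$. There is a constant $c$ such that for all integers $D,U\geq1$
$$
\length_R H^0\bigl(Y,\ \cL^{D}\otimes\Ou_Y/\cI^U\bigr)\ \leq\ c\,D^{b}\,U^{d-b+1}.
$$
\end{proposition}

\begin{proof}
The constructions and the lengths are unaffected by passing to the completed maximal unramified extension of $R$. We do so, and the residue field becomes $\bar k$.

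Let $\Sigma\subset J(R)$ be the group of points of finite order prime to $p$ whose reduction lies in $Z'$. Multiplication by an integer prime to $p$ is \'etale on $J$, so every prime-to-$p$ torsion point of $Z'$ lifts to $\Sigma$. Thus the reduction of $\Sigma$ is dense in $Z'$. The characters $\Theta_j$ vanish on $\Sigma$, since $R$ is torsion free. It follows that $\Sigma\subset Y(R)$, that $Z'\subset Y_0$, and that translation by $\Sigma$ preserves $Y$ and $Z'$.

Let $\tilde\cI\subset\Ou_J$ be the ideal of $Z'$. It is locally generated by a regular sequence beginning with $\pi$. The conormal bundle of $Z'$ in $J_0$ is $\mathfrak n\otimes\Ou_{Z'}$, where $\mathfrak n$ is the space of invariant differentials of $J_0$ that vanish on $Z'$. Filter $\tilde\cI^j/\tilde\cI^{j+1}$ by the images of $\pi^i\tilde\cI^{j-i}$ for $0\leq i\leq j$. The graded pieces are
$$\Sym^{j-i}(\mathfrak n)\otimes\Ou_{Z'}.$$
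This identification is equivariant for $\Sigma$, acting trivially on $\mathfrak n$.

Taking images in $\Ou_Y$, we obtain a finite filtration of $\Ou_Y/\cI^U$. Each graded piece $\mathcal G$ is a $\Sigma$-equivariant quotient of a bundle $E\otimes\Ou_{Z'}$, where $E$ is a vector space with trivial action. The locus where $\mathcal G$ is not locally free is a proper closed subset of $Z'$ stable under a dense subgroup, so it is empty. Hence $\mathcal G$ defines a morphism from $Z'$ to a Grassmannian of $E$. This morphism is $\Sigma$-invariant and therefore constant. So $\mathcal G$ is a trivial bundle, and
$$
h^0(Z',\cL^D\otimes\mathcal G)=\rk(\mathcal G)\,h^0(Z',\cL)\,D^b .
$$

It remains to bound the sum of the ranks of the pieces $\mathcal G$. Let $\Spf\Lambda$ be an affine open of $Y$ meeting $Z'$, and let $\mathfrak p\subset\Lambda$ be the prime ideal of $Z'$. The sum is the length of $\Lambda_{\mathfrak p}/\mathfrak p^U\Lambda_{\mathfrak p}$. The noetherian local ring $\Lambda_{\mathfrak p}$ has dimension at most $d-b+1$, since its quotient by $\pi$ has dimension at most $d-b$. The Hilbert--Samuel theorem bounds the length by $O(U^{d-b+1})$.
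\end{proof}

A count of Taylor coefficients at one point of $Y$ would give $U^{d+1}$. The completeness of $Z'$ replaces $b$ factors of $U$ by $D$, and in the next section $U$ is much larger than $D$.

\section{Differentials along Abelian Subvarieties of the Special Fiber}\label{trans}

Let $A$ be an abelian variety over $\Qb$ with good reduction at the chosen place, and let $X\subset H^0(A,\Omega^1)$ be a $\Qb$-subspace. For an abelian subvariety $B\subset A$, let $r_X(B)$ be the dimension of the restriction of $X$ to $B$. For an abelian subvariety $Z\subset A_0$ over $\bar k$, let $r_X(Z)$ be the rank of the $C$-linear map $X_C\to H(Z)$.

\begin{proposition}\label{special}
Let $\mu$ be a real number. If $r_X(B)\geq\mu\dim B$ for every abelian subvariety $B\subset A$, then $r_X(Z)\geq\mu\dim Z$ for every abelian subvariety $Z\subset A_0$.
\end{proposition}

\subsection{The Semistable Case}

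\begin{lemma}\label{semistable}
Proposition \ref{special} holds if $\dim X=\mu\dim A$.
\end{lemma}

\begin{proof}
Put $g=\dim A$ and $b=\dim Z$, and suppose that $r_X(Z)<\mu b$. Choose $K$ so that $A$ and $X$ are defined over $K$, the variety $A$ has good reduction at $v$, and $Z$ is defined over $k$.

Apply Section \ref{dil} to a basis $\omega_1,\dots,\omega_n$ of the space of elements of $X\otimes K_v$ that vanish in $H(Z)$. Then $n=\mu g-r_X(Z)$ and $d=(1-\mu)g+r_X(Z)$. Together with Proposition \ref{count}, this gives
\begin{equation}\label{gap}
0\leq d-b<(1-\mu)(g-b).
\end{equation}
In particular $0<\mu<1$.

\emph{Coordinates.} Embed the abelian scheme extending $A$ over the local ring of $K$ at $v$ in $\mathbb{P}^N$, with zero section $(1:0:\dots:0)$. Let $\cL=\Ou(1)$, let $z_0,\dots,z_N$ be the homogeneous coordinates, and put $x_i=z_i/z_0$. After renumbering, $x_1,\dots,x_g$ are algebraically independent on $A$.

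Let $W\subset\Lie A$ be the annihilator of $X$, and let $\partial_1,\dots,\partial_a$ be a $K$-basis of $W$, viewed as invariant vector fields. After multiplying them by a nonzero integer, we may assume that they extend to vector fields on $J$, and that each $\partial_ix_j$ is a polynomial in $x_1,\dots,x_N$ with coefficients in $\Ou_K$. We have $\partial_i\Theta_j=\omega_j(\partial_i)=0$. So the $\partial_i$ preserve the ideal of $Y$ and induce derivations of $\Ou_Y$.

\emph{Parameters.} For an abelian subvariety $B\subset A$ we have
$$\dim(W\cap\Lie B)=\dim B-r_X(B)\leq(1-\mu)\dim B,$$
while $\dim W=(1-\mu)g$. The integer $s$ of Theorem \ref{zero} is therefore at least $(1-\mu)(g-\dim B)$. Hence there is a constant $c_1\geq 1$ such that the hypothesis of that theorem forces $t\leq c_1D^{1/(1-\mu)}$. For a large integer $D$, put
$$
t=\lfloor c_1D^{1/(1-\mu)}\rfloor+1,\qquad T=gt,\qquad U=\lceil T(\log T)^2\rceil .
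$$
Then $D\leq T$. All implied constants below are independent of $D$.

\emph{The auxiliary polynomial.} By \eqref{gap} there is $\eta>0$ with $T^{d-b}=O(D^{g-b-\eta})$. By Proposition \ref{count}, the finite group $M=H^0(Y,\cL^D\otimes\Ou_Y/\cI^U)$ satisfies
$$
\log\#M=O\bigl(D^{g-\eta}\,T\,(\log T)^{2g+2}\bigr)=o(D^gT).
$$
There are at least $2^{TD^g/g!}$ polynomials in $\Z[x_1,\dots,x_g]$ of degree at most $D$ with coefficients in $[0,2^T)$. Multiplication by $z_0^D$ sends each of them to a section of $\cL^D$, and so to an element of $M$. For large $D$, two of them have the same image. Their difference $P$ is a nonzero function on $A$, with coefficients of absolute value less than $2^T$. On the open subset of $Y$ where $z_0$ is invertible,
$$P\in\cI^U.$$

\emph{Its derivatives.} For a multi-index $\tau$ with $|\tau|\leq T$, put $\xi_\tau=(\partial^\tau P)(0)$. A derivation maps $\cI^j$ into $\cI^{j-1}$, and evaluation on the zero section maps $\cI$ into $\pi R$. Hence
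\begin{equation}\label{small}
\xi_\tau\in\pi^{U-T}R.
\end{equation}
On the other hand, $\partial^\tau P$ is given by a polynomial in $x_1,\dots,x_N$ of degree $O(T)$ with coefficients in $\Ou_K$. In any complex embedding, each differentiation multiplies the sum of the absolute values of the coefficients by $O(T)$. Since $\xi_\tau$ is the constant coefficient, it is an algebraic integer whose conjugates are bounded by $\exp(O(T\log T))$. If $\xi_\tau\neq0$, then \eqref{small} gives
$$
q^{U-T}\leq|N_{K/\Q}(\xi_\tau)|\leq\exp(O(T\log T)),
$$
which is false for large $D$. So $\xi_\tau=0$ whenever $|\tau|\leq gt$. Theorem \ref{zero}, applied to $z_0^DP$, now contradicts the choice of $t$.
\end{proof}

\subsection{The General Case}

\begin{proof}[\bf Proof of Proposition \ref{special}]
We use induction on $\dim A$. We work with abelian varieties up to isogeny, where reduction and $H$ are exact functors. We may assume that $A\neq0$ and that $\mu$ is the minimum of $r_X(B)/\dim B$ over all $B\neq0$. Let $B$ attain this minimum. If $B=A$, Lemma \ref{semistable} applies.

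Otherwise, let $X_1$ be the restriction of $X$ to $B$. Let $X_2$ be the kernel of this restriction, regarded as a space of differentials on $A/B$. The pair $(B,X_1)$ satisfies the hypothesis with the same $\mu$. So does $(A/B,X_2)$, because for $B\subset B'\subset A$
$$
r_{X_2}(B'/B)=r_X(B')-r_X(B)\geq\mu\dim(B'/B).
$$
Let $Z_1$ be the intersection of $Z$ with the reduction of $B$, and let $Z_2=Z/Z_1$, which lies in the reduction of $A/B$. In the exact sequence
$$0\to H(Z_2)\to H(Z)\to H(Z_1)\to0,$$
the image of $X_C$ contains the image of $X_{2,C}$ and maps onto the image of $X_{1,C}$. By induction,
$$r_X(Z)\geq r_{X_1}(Z_1)+r_{X_2}(Z_2)\geq\mu\dim Z.\qedhere$$
\end{proof}

\section{Endomorphisms with Algebraic Coefficients}\label{endo}

We use Serre's tensor construction to turn an element of $\cE_0$ into an abelian subvariety of the reduction of a power of $A$.

Let $L\subset\Qb$ be a number field of degree $n$. For a space on which $L$ acts, a subscript $\iota$ denotes the eigenspace for the inclusion $\iota:L\to\Qb\subset C$. If $L$ acts up to isogeny on an abelian variety $B$, over $\Qb$ or over $\bar k$, then the $\iota$-part of its first cohomology has dimension
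\begin{equation}\label{free}
2\dim B/n.
\end{equation}
Indeed, characteristic polynomials are rational, so all embeddings of $L$ occur equally often.

The abelian variety $A\otimes_{\Z}\Ou_L\simeq A^n$ over $\Qb$ has an action of $L$. Its algebra of $L$-linear endomorphisms up to isogeny is $\End(A_{\Qb})\otimes L$. The $\iota$-parts of its cohomology and of its differentials are $H$ and $\Omega$. An endomorphism $\sum\gamma_i\otimes c_i$ of $A\otimes\Ou_L$, or of its reduction, acts on the $\iota$-part as $\sum c_i\gamma_i^*$.

\begin{proof}[\bf Proof of Theorem \ref{rank}]
Choose $L$ so large that $\gamma$ is induced by some $\tilde\gamma\in\End(A_{0,\bar k})\otimes L$, and the projector onto $H_S$ is induced by a central idempotent $\varepsilon\in\End(A_{\Qb})\otimes L$. Let $A'\subset A\otimes\Ou_L$ be the image of $\varepsilon$, and put
$$X=H^0(A',\Omega^1)_\iota\simeq\Omega_S,\qquad \mu=2\nu/n.$$

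We first check the hypothesis of Proposition \ref{special} for $(A',X)$. For $B\subset A'$, put $\rho(B)=r_X(B)-\mu\dim B$. Then
$$\rho(B+B')+\rho((B\cap B')^\circ)\leq\rho(B)+\rho(B').$$
So a sum of two minimizers of $\rho$ is a minimizer, and there is a largest minimizer $B$. Since $L^\times$ preserves $X$, it preserves $B$. By semisimplicity, $B$ is the image of an idempotent $e\in\End(A_{\Qb})\otimes L$ with $\varepsilon e=e$. The $\cE$-modules $H_\sigma$ and $\Omega_\sigma$ are multiples of the same simple module, so $\dim e^*\Omega_\sigma=\nu_\sigma\dim e^*H_\sigma$. Using \eqref{free}, we get
$$
r_X(B)=\dim e^*\Omega_S\geq\nu\dim e^*H_S=\mu\dim B .
$$
Thus $\rho\geq0$, which is the required hypothesis.

Now let $Z\subset A'_0$ be the image of $\varepsilon\circ\tilde\gamma$. It is stable under $L$. Pullback along $\varepsilon\circ\tilde\gamma$ factors as
$$H(A'_0)\twoheadrightarrow H(Z)\hookrightarrow H(A_0\otimes\Ou_L),$$
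and on $\iota$-parts it is the map $\gamma:H_{S,C}\to H_C$. Hence $r_X(Z)=\dim\gamma(\Omega_{S,C})$, and \eqref{free} gives $2\dim Z/n=\dim\gamma(H_{S,C})$. The inequality $r_X(Z)\geq\mu\dim Z$ of Proposition \ref{special} is the assertion of the theorem.
\end{proof}

\section{The Delta Isocrystal and the Local Tate Module}\label{last}

Since $F$ is semisimple, the smallest $F$-stable subspace of $H_C$ containing $\Omega_C$ is
\begin{equation}\label{pieces}
\sum_{n\geq0}F^n\Omega_C=\bigoplus_\alpha e_\alpha\Omega_C.
\end{equation}
At an admissible place, \eqref{span} identifies this space with $\Hd(A_v)\otimes C$.

\subsection{Regular Places}
Assume that $A$ has connected monodromy, so that $F$ commutes with $\cE$. Call a place of good reduction \emph{regular} if every eigenspace of $F$ is a simple $\cE_C$-module. The following consequence of Pink's theorem is known; compare \cite{Zy}.

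\begin{lemma}\label{regular}
The regular places have density one.
\end{lemma}

\begin{proof}
Let $\lambda$ be the length of $H$ as an $\cE$-module. The operator $F$ has at most $\lambda$ distinct eigenvalues, and $v$ is regular exactly when it has $\lambda$.

By comparison with Betti cohomology, $V_\ell(A)\otimes\Qb_\ell$ also has length $\lambda$ over $\End(A)\otimes\Qb_\ell$. By \S\ref{mono}(1), $\lambda$ is then the sum of the dimensions of the pairwise non-isomorphic irreducible constituents of this representation of $G_\ell$. By \S\ref{mono}(2), the weights of these constituents have multiplicity one and form distinct Weyl orbits. So there are exactly $\lambda$ distinct weights.

The elements of $G_\ell$ with fewer than $\lambda$ distinct eigenvalues therefore form a proper closed subset, invariant under conjugation. The lemma follows from \S\ref{mono}(3).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
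Let $v$ be admissible and regular. Such places have density one by Lemma \ref{regular}. Each eigenspace $e_\alpha H_C$ is a simple $\cE_C$-module, so it lies in a single component $H_{\sigma,C}$. Moreover $e_\alpha\Omega_C=e_\alpha\Omega_{\sigma,C}$ is a submodule of it.

If $\nu_\sigma=0$, this submodule is zero. If $\nu_\sigma>0$, Theorem \ref{rank} with $S=\{\sigma\}$ and $\gamma=e_\alpha$ shows that it is nonzero, so it is the whole eigenspace. Thus \eqref{pieces} is the sum of the $H_{\sigma,C}$ with $\nu_\sigma>0$.

If $A$ has no factor of type IV, every $\nu_\sigma$ is $1/2$, and the inclusion in \eqref{span} is an equality. \qed

\subsection{Proof of Theorem \ref{every}}
Let $m_\alpha$ be the multiplicity of the eigenvalue $\alpha$. Apply Theorem \ref{rank} with $S$ the set of all indices, $\nu=1/2$ and $\gamma=e_\alpha$. At every place of good reduction this gives
\begin{equation}\label{half}
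\dim e_\alpha\Omega_C\geq m_\alpha/2 .
\end{equation}
Part (1) follows from \eqref{pieces}.

Suppose that $K_v=\Q_p$. The sub-isocrystal \eqref{span} contains all holomorphic differentials, so by weak admissibility its slopes sum to at least $g$. The slopes of $H_C$ are nonnegative and sum to $g$. Hence only unit roots occur in the quotient, and
$$
2g-\rk\Hd(A_v)\ \leq\sum_{\alpha\text{ unit}}\lfloor m_\alpha/2\rfloor\ \leq\ f/2\ \leq\ g/2 .
$$
The sum is zero if the unit roots are simple. This proves (2). \qed

\subsection{Proof of Theorem \ref{galois}}
For an $F$-stable subspace $N\subset H_C$, put
$$\Delta(N)=\dim(N\cap\Omega_C)-\tfrac12\dim N.$$
If $N$ corresponds to $V'$ as in \S\ref{cris}, then \eqref{dict} gives $d(V')-\frac12\dim V'=-\Delta(N)$.

If $N$ is a sum of full eigenspaces, it is the kernel of some $\gamma\in\Qb[F]$. Theorem \ref{rank} then reads $g-\dim(N\cap\Omega_C)\geq\frac12(2g-\dim N)$. Thus
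\begin{equation}\label{full}
\Delta(N)\leq0\quad\text{whenever $N$ is a sum of full eigenspaces of $F$.}
\end{equation}

(1) Let $V'=V_p(A)^{I_v}$. Then $d(V')=0$. So the corresponding subspace $N$ contains $\Omega_C$, and only unit roots occur in $H_C/N$. By \eqref{pieces} and \eqref{half},
$$\dim V'\leq\sum_{\alpha\text{ unit}}\lfloor m_\alpha/2\rfloor,$$
which gives both assertions.

(2) Group the summands by slope, and let $V'$ be the sum of those of slope $s$. The corresponding $N$ is the sum of the eigenspaces of slope different from $s$. By \eqref{full},
$$s\dim V'=d(V')\geq\tfrac12\dim V'.$$
So every slope is at least $1/2$. Their average is $1/2$, so they all equal $1/2$.

(3) Let $v$ be regular. For $F$-stable subspaces $N$ and $N'$ we have
$$\Delta(N+N')+\Delta(N\cap N')\geq\Delta(N)+\Delta(N').$$
Hence there is a largest $F$-stable subspace $N_0$ at which $\Delta$ is maximal. The group $\cE^\times$ commutes with $F$ and preserves $\Omega_C$, so it preserves $N_0$. It spans $\cE$, so $N_0$ is an $\cE_C$-submodule. By regularity, $N_0$ is a sum of full eigenspaces, and \eqref{full} gives $\Delta(N_0)\leq0$.

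Therefore $\Delta(N)\leq0$ for every $F$-stable $N$, which is the required inequality. Applied to $V'=V_p(A)^{I_v}$ it gives $V'=0$, and this is equivalent to the finiteness of $A(K_v^{\mathrm{ur}})[p^\infty]$. \qed

\end{document}
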